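\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}

\title[Parabolic Cusps of the Multicorns]{Parabolic cusps of the multicorns: exact regularity of Hausdorff dimension, and singularities of $\mathrm{Per}_k(1)$}
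\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boundary of an odd period hyperbolic component of a multicorn is a cycle of parabolic arcs meeting at cusps. Mukherjee proved that the Hausdorff dimension of the Julia set is real-analytic along each open arc. We determine its regularity on the whole boundary, for every degree and every odd period. In the natural parameter it is $C^1$ everywhere and fails to be real-analytic at every cusp. The exact order of smoothness at a cusp is $3\delta-2$, where $\delta$ is the dimension there, and we compute the singular term. The same method shows that the dimension function of the component has no real-analytic continuation across any boundary point.

We also prove Mukherjee's conjecture that the critical Ecalle height parametrization of every parabolic arc is non-singular, and show that every parabolic cusp is an ordinary cusp of the curve $\mathrm{Per}_k(1)$.
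\end{abstract}

\maketitle

\section{Introduction}

For $d\geq2$ and $c\in\C$, let $f_c(z)=\overline z^d+c$. We write $K(f_c)$ for the set of points with bounded orbit, $J(f_c)=\partial K(f_c)$ for the Julia set, and $\cD(c)=\HD(J(f_c))$ for its Hausdorff dimension.

\begin{definition}[Multicorns]
The parameters $c$ for which $K(f_c)$ is connected form the \emph{multicorn} $\mathcal M_d^*$. A \emph{hyperbolic component of period $k$} is a connected component of the set of parameters with an attracting cycle of exact period $k$.
\end{definition}

Throughout, $H$ is a hyperbolic component of odd period $k$. By Ruelle's theorem \cite{Ru}, $\cD$ is real-analytic in $H$. The Jordan curve $\partial H$ is made of $d+1$ open parabolic arcs and $d+1$ cusps \cite{MNS}. The main theorem of \cite{Mu}, which builds on \cite{SU}, says that $\cD$ is real-analytic along each arc. Its proof uses the quasiconformal conjugacies between the maps on an arc. These degenerate at the cusps, where the number of petals changes, and so the behavior of $\cD$ on the full curve $\partial H$ was left undetermined.

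There is a natural parameter on $\partial H$ near a cusp $c_0$. When $c$ leaves $c_0$ along $\partial H$, each triple fixed point of $f_{c_0}^{\circ2k}$ splits into a double fixed point and a repelling one. The multiplier of the latter is real, and we write it as $\exp(\epsilon^2)$, with $\epsilon>0$ on one arc and $\epsilon<0$ on the other. We call $c=\gamma(\epsilon)$ the \emph{multiplier parametrization} at $c_0$. By Theorem \ref{thm:geometry} below, these maps and the critical Ecalle height parametrizations of the arcs form a real-analytic atlas of $\partial H$.

For $1<\delta<2$, define an even and an odd function of $\epsilon$ by
\[
E^+_\delta(\epsilon)=\frac{|\epsilon|^{3\delta-2}}{1+2\cos\pi\delta},\qquad
E^-_\delta(\epsilon)=\frac{\sgn(\epsilon)\,|\epsilon|^{3\delta-2}}{1-2\cos\pi\delta}.
\]
In the two cases where a denominator vanishes, put
\[
E^+_{4/3}(\epsilon)=\frac{\sqrt3}{\pi}\,\epsilon^2\log|\epsilon|,\qquad
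E^-_{5/3}(\epsilon)=-\frac{\sqrt3}{\pi}\,\epsilon^3\log|\epsilon|.
\]

\begin{theorem}[Exact Regularity of HD on the Boundary]\label{thm:cusp}
Let $c_0\in\partial H$ be a cusp, $\gamma$ the multiplier parametrization at $c_0$, and $\delta=\cD(c_0)\in(1,2)$. There are real constants $C_2,C_3,A,A'$ with $A>|A'|$ such that, as $\epsilon\to0$,
\begin{equation}\label{eq:main}
\cD(\gamma(\epsilon))=\delta+C_2\epsilon^2+C_3\epsilon^3+A\,E^+_\delta(\epsilon)+A'E^-_\delta(\epsilon)+o(|\epsilon|^{3\delta-2}).
\end{equation}
For every $j$, the $j$-th derivative of the error term is $o(|\epsilon|^{3\delta-2-j})$. Near $0$, the function $\cD\circ\gamma$ is of class $C^s$ for every $s<3\delta-2$ and for no $s>3\delta-2$.

In particular, $\cD|_{\partial H}$ is of class $C^1$, and the points where it is not real-analytic are exactly the $d+1$ cusps.
\end{theorem}

Real-analyticity alone does not prevent $\cD$ from being constant on every arc. The expansion does.

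\begin{corollary}\label{cor:variation}
Let $c_0\in\partial H$ be a cusp and $\delta=\cD(c_0)$.
\begin{enumerate}
\item On at least one of the two arcs ending at $c_0$, the derivative of $\cD$ along the arc has no zero near $c_0$. If $\delta\leq3/2$, this holds on both arcs.
\item If $\delta\leq4/3$, then $c_0$ is a strict local maximum of $\cD|_{\partial H}$.
\item On each parabolic arc of period one, $\cD$ is non-constant and has finitely many critical points.
\end{enumerate}
\end{corollary}

One may also ask whether the theorems of Ruelle and Mukherjee are restrictions of a single real-analyticity statement on the union of $H$ and its arcs. They are not.

\begin{theorem}[Natural Boundary]\label{thm:arc}
Let $c_0$ lie on a parabolic arc of $\partial H$, and let $\delta=\cD(c_0)\in(1,2)$. Let $\xi$ be a real-analytic curve crossing the arc transversally at $\xi(0)=c_0$, with $\xi(s)\in H$ for small $s>0$. There are $C\in\R$ and $A>0$ such that, as $s\downarrow0$,
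\[
\cD(\xi(s))=\delta+Cs+o(s^{\delta-1/2})+
\begin{cases}
A\,s^{\delta-1/2}/\cos\pi\delta&\text{if }\delta\neq3/2,\\
A\,s\log s&\text{if }\delta=3/2.
\end{cases}
\]
Hence $\cD|_H$ does not extend real-analytically to a neighborhood of any point of $\partial H$.
\end{theorem}

The first step towards both theorems is to find the local shape of $\partial H$. As in \cite{Mu}, we use the polynomials $P_{a,b}(z)=(z^d+a)^d+b$, so that $f_c^{\circ2}=P_{\overline c,c}$. Let $\Per_k(1)$ be the reduced curve of all $(a,b)\in\C^2$ for which $P_{a,b}^{\circ k}$ has a multiple fixed point.

\begin{theorem}[Non-singular Arcs and Ordinary Cusps]\label{thm:geometry}\leavevmode
\begin{enumerate}
\item Let $h\mapsto c(h)$ be the critical Ecalle height parametrization of a parabolic arc of $\partial H$. For every $h\in\R$, the curve $\Per_k(1)$ is smooth at $(\overline{c(h)},c(h))$, and $c'(h)\neq0$.
\item If $c_0\in\partial H$ is a cusp, then the germ of $\Per_k(1)$ at $(\overline{c_0},c_0)$ is biholomorphic to $\{x^2=y^3\}$. The multiplier parametrization $\gamma$ is real-analytic at $0$, $\gamma'(0)=0$, and $\gamma''(0),\gamma'''(0)$ are linearly independent over $\R$.
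\end{enumerate}
\end{theorem}

The non-vanishing of $c'$ was conjectured at the end of \cite[\S3]{Mu}. That paper proves it up to finitely many exceptions. Its \S5 treats the case $d=2$, where it also shows that the cusps are singular points of $\Per_k(1)$. For period one, Rousseau \cite{Ro} showed by computation that the multicorn family unfolds its parabolic points generically. Our proof uses the quadratic differential method of Epstein \cite{Ep} and Levin \cite{Le}. Transversality at simple parabolic cycles goes back to Douady--Hubbard and Levin; see \cite{Le,LSvS}.

The closest earlier results on the dimension concern the family $z^2+c$. Havard and Zinsmeister \cite{HZ} found the growth rate of the derivative of the dimension as $c\uparrow1/4$, and Jaksztas \cite{J2} found its asymptotics along rays ending at $1/4$. Jaksztas \cite{J1} and Jaksztas--Zinsmeister \cite{JZ} treated real parameters with two petals. They showed that the derivative blows up when $\delta\leq4/3$, with an exponent corresponding to our $3\delta-2$, and that it converges when $\delta>4/3$. In these works the approaching maps are hyperbolic, and a singularity is detected only when it dominates the first derivative. In Theorem \ref{thm:cusp} the approaching maps are themselves parabolic, and the singular term is found for every $\delta$, even when it is smaller than the regular terms.

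General criteria for continuity of the dimension are due to McMullen \cite{Mc} and to Buff and Tan \cite{BT}. From \cite{BT} we take the idea of comparing the tail of a Poincar\'e series with an integral along a separatrix of a polynomial vector field. The coefficients in \eqref{eq:main} come from the analytic continuation of that integral. We also use two standard devices: jumping over the parabolic branch \cite{ADU}, and letting transfer operators act on holomorphic functions of two variables \cite{Ru}.

Section \ref{sec:background} lists the results that we quote, and Section \ref{sec:unfold} proves Theorem \ref{thm:geometry}. Section \ref{sec:local} analyzes the inverse branch at the parabolic point. Section \ref{sec:operator} builds a family of transfer operators, from which Section \ref{sec:asymptotics} derives Theorems \ref{thm:cusp} and \ref{thm:arc}. Section \ref{sec:variation} proves Corollary \ref{cor:variation} and states a question that we could not settle.

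\section{Parabolic Arcs, Poincar\'e Series and Positive Operators}\label{sec:background}

Since $f_c$ has one critical point, it has at most one attracting or parabolic cycle, and the basin of that cycle contains the critical point. If $z$ is fixed by the antiholomorphic map $f_c^{\circ k}$, then its multiplier under $f_c^{\circ2k}$ is $|\partial_{\overline z}f_c^{\circ k}(z)|^2\geq0$.

\begin{theorem}[Boundaries of Odd Period Components]\label{thm:MNS}
For $c\in\partial H$, the map $f_c$ has a parabolic cycle of exact period $k$. Its points are fixed points of $f_c^{\circ2k}$ of multiplicity $q+1$, with $q\in\{1,2\}$. The set $\partial H$ is a Jordan curve with exactly $d+1$ points where $q=2$, the \emph{cusps}. Each complementary arc has a real-analytic bijective parametrization $\R\ni h\mapsto c(h)$ by the critical Ecalle height.
\end{theorem}
\begin{proof}
See \cite[Lemma 2.8, Theorems 1.2 and 3.2]{MNS}.
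\end{proof}

We need only the following two further properties of this parametrization.

\begin{theorem}[Mukherjee]\label{thm:Mu}
The function $h\mapsto\cD(c(h))$ is real-analytic. The map $h\mapsto(\overline{c(h)},c(h))$ extends to an injective holomorphic map from $\{|\Im h|<1/4\}$ into $\Per_k(1)$.
\end{theorem}
\begin{proof}
See \cite[Theorem 1.2 and Lemma 3.3]{Mu}.
\end{proof}

\begin{theorem}[Poincar\'e Series]\label{thm:poincare}
Let $F$ be a polynomial with no critical point in $J(F)$, and let $z$ lie outside the closure of its postcritical set. Then
\[
\sum_{n\geq0}\ \sum_{F^{\circ n}(w)=z}|(F^{\circ n})'(w)|^{-t}
\]
converges for $t>\HD(J(F))$ and diverges for $0<t<\HD(J(F))$. If moreover $J(F)$ is connected and $F$ has a parabolic cycle, then $1<\HD(J(F))<2$.
\end{theorem}
\begin{proof}
For the critical exponent see \cite[Theorem 1.2]{Mc}; it does not depend on $z$, by Koebe's distortion theorem. The lower bound on the dimension is in \cite{Zd}, and the upper bound is in \cite{ADU}.
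\end{proof}

\begin{theorem}[Krein--Rutman]\label{thm:KR}
Let $\mathcal K$ be a closed convex cone with non-empty interior in a real Banach space, with $\mathcal K\cap-\mathcal K=\{0\}$. Let $T$ be a compact operator mapping $\mathcal K\setminus\{0\}$ into $\operatorname{int}\mathcal K$. Then the spectral radius of $T$ is a positive, algebraically simple eigenvalue. It has an eigenvector in $\operatorname{int}\mathcal K$, and a dual eigenvector that is positive on $\mathcal K\setminus\{0\}$.
\end{theorem}
\begin{proof}
See \cite[Theorems 19.2 and 19.3]{De}.
\end{proof}

\section{Unfolding the Parabolic Cycle}\label{sec:unfold}

Fix $c_0\in\partial H$, and let $q$ be as in Theorem \ref{thm:MNS}. Put $P=P_{\overline{c_0},c_0}$ and $F=P^{\circ k}$. As $k$ is odd, the parabolic points form a single cycle $p_j=P^{\circ j}(p_0)$ of $P$, with $p_k=p_0$. A dot denotes the derivative at $(\overline{c_0},c_0)$ along a tangent vector $(\dot a,\dot b)\in\C^2$.

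\begin{lemma}[Transversality]\label{lem:trans}
The linear map that sends $(\dot a,\dot b)$ to the first $q$ Taylor coefficients of $\dot F$ at $p_0$ is onto $\C^q$.
\end{lemma}

\begin{proof}
Suppose not. Since $F'=1+O((z-p_0)^q)$, there is a non-zero function $\phi_0=\sum_{i=1}^q\lambda_i(z-p_0)^{-i}$ with $\Res_{p_0}(\phi_0\dot F/F')=0$ for all $(\dot a,\dot b)$. Let $\phi$ be the sum, over $1\leq j\leq k$, of the principal parts at $p_j$ of $(\phi_0\circ P^{\circ(k-j)})\,((P^{\circ(k-j)})')^2$. The function $(\phi_0\circ F)(F')^2-\phi_0$ is holomorphic at $p_0$. Therefore
\begin{equation}\label{eq:invariant}
(\phi\circ P)(P')^2-\phi\quad\text{is holomorphic at every }p_j.
\end{equation}
The chain rule gives $\dot F/F'=\sum_{j=0}^{k-1}\big((\dot P/P')\circ P^{\circ j}\big)/(P^{\circ j})'$. With \eqref{eq:invariant}, a change of variables in each residue yields
\begin{equation}\label{eq:residues}
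\sum_{j=0}^{k-1}\Res_{p_j}(\phi\dot P/P')=\Res_{p_0}(\phi_0\dot F/F')=0.
\end{equation}

Consider the rational function $P_*\phi(z)=\sum_{P(w)=z}\phi(w)/P'(w)^2$. It vanishes at $\infty$, and by \eqref{eq:invariant} it has the same principal parts as $\phi$ on the cycle. Its other poles can only be the critical values $v_1=b$ and $v_2=a^d+b$, which lie in the Fatou set. Since $a=\overline{c_0}\neq0$, these values are distinct and all critical points have local degree $d$. Hence $P_*\phi=O(|z-v_i|^{-2+2/d})$, and the pole at $v_i$ is at most simple. Its residue is $L_i=\sum_\zeta\Res_\zeta(\phi/P')$, summed over the critical points $\zeta$ with $P(\zeta)=v_i$.

At such a point, $\dot P=d(z^d+a)^{d-1}\dot a+\dot b$ equals $\dot v_i+O((z-\zeta)^{d-1})$. At infinity, $\phi\dot P/P'=O(z^{-2})$. So the residue theorem and \eqref{eq:residues} give $L_1\dot v_1+L_2\dot v_2=0$. As $a\neq0$, the vector $(\dot v_1,\dot v_2)$ is arbitrary. Thus $L_1=L_2=0$, and $P_*\phi=\phi$.

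Let $V$ be a large disk, so that $P^{-1}(V)\Subset V$, and let $U=\bigcup_{j=0}^{k-1}P^{\circ j}(B(p_0,r))$ with $r$ small. The set $U\setminus P^{-1}(U)$ has area $O(r^{q+2})$, and $|\phi|=O(r^{-q})$ on it. Hence
\[
\int_{V\setminus U}|\phi|=\int_{V\setminus U}|P_*\phi|\leq\int_{P^{-1}(V)\setminus P^{-1}(U)}|\phi|\leq\int_{P^{-1}(V)\setminus U}|\phi|+O(r^2).
\]
Letting $r\to0$ shows that $\phi$ vanishes on $V\setminus P^{-1}(V)$, a contradiction.
\end{proof}

By Weierstrass preparation, near $(p_0,\overline{c_0},c_0)$ we have
\begin{equation}\label{eq:weierstrass}
P_{a,b}^{\circ k}(z)-z=u(z,a,b)\Big(y^{q+1}+\sum_{j<q}w_j(a,b)\,y^j\Big),\qquad y=z-z_*(a,b),
\end{equation}
where all functions are holomorphic and $u\neq0$. Then $\dot F=u\sum_{j<q}\dot w_j(z-p_0)^j+O((z-p_0)^q)$. So Lemma \ref{lem:trans} says that $(w_j)_{j<q}$ is a submersion at $(\overline{c_0},c_0)$.

For nearby $(a,b)$, a multiple fixed point of $P_{a,b}^{\circ k}$ is close to the cycle, so its orbit contains a multiple fixed point close to $p_0$. Hence $\Per_k(1)$ is locally the set where the polynomial in \eqref{eq:weierstrass} has a multiple root.

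\begin{proof}[Proof of Theorem \ref{thm:geometry}]
(1) For $q=1$ the curve is locally $\{w_0=0\}$, which is smooth. An injective holomorphic map into a smooth curve has non-zero derivative. By Theorem \ref{thm:Mu}, $(\overline{c'(h)},c'(h))\neq(0,0)$.

(2) For $q=2$ the functions $w_0,w_1$ are local coordinates, and the curve is $\{4w_1^3+27w_0^2=0\}$. It is parametrized homeomorphically by $(w_1,w_0)=(-e^2/3,\,2e^3/27)$ for small $e\in\C$. In the variable $x=y-e/3$, the map $P_{a,b}^{\circ k}$ becomes
\begin{equation}\label{eq:cuspform}
x\mapsto x+u\,x^2(x+e).
\end{equation}
The simple fixed point has multiplier $1+u_0e^2+O(e^3)$, where $u_0\neq0$. This equals $\exp(\epsilon^2)$ for a holomorphic coordinate $\epsilon=\sqrt{u_0}\,e+O(e^2)$. Write $(a(\epsilon),b(\epsilon))$ for the resulting parametrization of the curve.

Let $c\in\partial H\setminus\{c_0\}$ be close to $c_0$. The map $f_c^{\circ k}$ permutes the fixed points of $f_c^{\circ2k}$ near $p_0$ and preserves their multiplicities, so it fixes the simple one. The multiplier of that point is therefore positive. It exceeds $1$, because $f_c$ already has a parabolic cycle. Thus $\epsilon$ is real on $\partial H$ near $c_0$. It is also continuous and injective there, so its values cover an interval around $0$.

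On this interval $\gamma(\epsilon)=b(\epsilon)=\overline{a(\epsilon)}$. Finally, the first derivative of $(a,b)$ at $\epsilon=0$ vanishes, and the second and third are independent over $\C$, since this is so for $(w_1,w_0)$.
\end{proof}

The rest of the paper uses only the following features of these families. Put
\[
v_\epsilon(x)=x^q(x+\epsilon).
\]

\begin{definition}[Admissible Families]\label{def:admissible}
A holomorphic family $F_\epsilon$ of monic polynomials of fixed degree, defined for small $\epsilon\in\C$, is \emph{admissible of type $q\in\{1,2\}$} if the following hold.
\begin{enumerate}
\item $F_\epsilon=F_0+O(\epsilon^2)$, and $J(F_\epsilon)$ contains no critical point when $\epsilon$ is real.
\item All finite critical points of $F_0$ lie in the basins of a finite set $\Omega$ of parabolic fixed points.
\item Near each $p\in\Omega$ there is a coordinate $x=\theta_{p,\epsilon}(z)$, holomorphic in $(z,\epsilon)$ and with $\theta_{p,0}(p)=0$, in which the local inverse of $F_\epsilon$ is
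\begin{equation}\label{eq:psi}
\psi_\epsilon(x)=x-v_\epsilon(x)\,\omega(x,\epsilon),\qquad\omega\text{ holomorphic},\quad\omega(0,0)=1.
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:admissible}
In Theorem \ref{thm:cusp}, the maps $f_{\gamma(\epsilon)}^{\circ2k}$ extend to an admissible family of type $2$. In Theorem \ref{thm:arc}, there is $\ell>0$ such that the maps $f_{\xi(\ell\epsilon^2)}^{\circ2k}$ extend to an admissible family of type $1$.
\end{lemma}

\begin{proof}
Conditions (1) and (2) are clear. For (3), it suffices to bring $F_\epsilon$ near $p_0$ to the form $x+v_\epsilon(x)\widetilde\omega(x,\epsilon)$ with $\widetilde\omega(0,0)=1$. The inverse then has the form \eqref{eq:psi}, and the iterates of $P_{a,b}$ carry the coordinate around the cycle. For $q=2$, multiply the variable in \eqref{eq:cuspform} by $\epsilon/e$.

Let $q=1$ and $c_0=c(h)$. The kernel of $dw_0$ is spanned by $(\overline{c'(h)},c'(h))$. Since $\xi'(0)/c'(h)$ is not real, the function $w_0(\overline{\xi(\overline s)},\xi(s))$ has a simple zero at $s=0$. With $s=\tau^2$, the two fixed points near $p_0$ are holomorphic in $\tau$, and their difference $e(\tau)$ has a simple zero. After a translation the map is $x+ux(x+e)$, and its two multipliers are $1\pm C\tau+O(\tau^2)$ with $C\neq0$.

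As $s\downarrow0$, the attracting cycle of $f_{\xi(s)}$ can accumulate only on fixed points of $F$ with multiplier in $[0,1]$, that is, on the parabolic cycle. So one of the two multipliers is real for small real $\tau$, and $C$ is real. Put $\epsilon=C\tau$ and $\ell=C^{-2}$, and multiply $x$ by $\epsilon/e$.
\end{proof}

\section{Iterating the Parabolic Inverse Branch}\label{sec:local}

The $n$-th iterate of $\psi_\epsilon$ feels the perturbation when $s=\epsilon n^{1/q}$ is of order one. On that scale it follows the orbit of the vector field $-v_s$ that starts at $+\infty$. For $s\in\R$, define $X(s)>\max(0,-s)$ and $g(s)>0$ by
\[
\int_{X(s)}^\infty\frac{dx}{v_s(x)}=1,\qquad g(s)=v_s(X(s)).
\]
Both functions are real-analytic on $\R$, so they extend holomorphically near $0$.

Fix $\beta=1/20$, and let $\Log$ be the principal logarithm. Given $r,\rho>0$ and $n\geq1$, put
\begin{gather*}
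S=\{0<|x|<r,\ |\arg x|<\beta\},\qquad\Delta_n=\{|\epsilon|<\rho n^{-1/q}\},\\
\Sigma=\{0<|\epsilon|<\rho:\ |\arg\epsilon|<\beta^2/8\ \text{ or }\ |\arg(-\epsilon)|<\beta^2/8\}.
\end{gather*}

\begin{lemma}[Scaling Limit]\label{lem:local}
For small $r$ there is a holomorphic function $\Psi$ on $S$ with the following property. Let $K\subset S$ be compact and let $\rho$ be small enough. For $x_0\in K$, $n\geq1$ and $\epsilon\in\Sigma\cup\Delta_n$, the points $x_j=\psi_\epsilon^{\circ j}(x_0)$, $j\leq n$, are defined and satisfy $|x_j|\leq2|x_0|$. The sum $\ell_n=\sum_{j<n}\Log\psi_\epsilon'(x_j)$ satisfies
\begin{equation}\label{eq:bound}
|\Im\ell_n|\leq-\Re\ell_n,\qquad\Re\ell_n\leq-(1+1/q)\log n+O(1).
\end{equation}
If $\epsilon\in\Delta_n$, then also $|\arg x_n|\leq3\beta$, $x_n=O(n^{-1/q})$, and
\begin{equation}\label{eq:scaling}
\ell_n=-(1+1/q)\log n+\Log g(\epsilon n^{1/q})+\Psi(x_0)+O(n^{-1/3}).
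\end{equation}
The implied constants do not depend on $x_0$, $n$ or $\epsilon$.
\end{lemma}

\begin{proof}
We take $\rho\leq r$ and drop the index $\epsilon$. The functions $\psi'$ and $(v\circ\psi)/v$ are holomorphic in $(x,\epsilon)$, and both have the form $1-v'\omega+O(v)$. Hence
\begin{equation}\label{eq:eta}
\Log\psi'=\Log\frac{v\circ\psi}{v}+\eta,\qquad\eta\text{ holomorphic},\quad\eta=O(v).
\end{equation}

\emph{Case 1: $\epsilon\in\Sigma$.} Let $e=\pm\epsilon$ have positive real part. Put $y=x$ if $e=\epsilon$, and $y=x+\epsilon$ otherwise. Then $v=yQ(y)$, where $Q=(y+e)^q$, except that $Q=y(y+e)$ when $q=2$ and $e=\epsilon$. The map $\psi$ becomes $y\mapsto y(1-Q\omega)$.

Let $\mathcal R$ be the sector $\{0<|y|\leq r,\ |\arg y|\leq\beta\}$, together with the disk $\{|y|\leq\beta|e|\}$ if $Q=(y+e)^q$. For small $\rho$ we have $y_0\in\mathcal R$. On $\mathcal R$ we have $|\arg Q|\leq4\beta$ and $|Q|\geq|y|^q$. So for small $r$,
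\begin{equation}\label{eq:decrease}
|y(1-Q\omega)|\leq|y|\,(1-|Q|/2).
\end{equation}
In particular the disk, if present, is invariant. Under $\psi$, the argument of $y$ changes by $-|Q|(\sin\arg Q+O(r))$, which is less than $\beta/2$ in modulus.

Suppose that $\beta/2\leq\arg y\leq\beta$ and that $y$ is not in the disk. Then $\arg Q$ exceeds a positive absolute constant. Indeed, if $Q=y(y+e)$, then $\arg Q\geq\beta/2-\beta^2/8$. Otherwise $|e|<|y|/\beta$, and so
\[
\Im(y+e)\geq|y|\,(\sin(\beta/2)-\beta/8),\qquad|y+e|\leq|y|\,(1+1/\beta).
\]
Thus $\arg y$ decreases if $r$ is small. Negative arguments are symmetric, so $\mathcal R$ is invariant.

By \eqref{eq:decrease}, $|x_j|\leq|x_0|+2\rho\leq2|x_0|$ and $|y_{j+1}|^{-q}\geq|y_j|^{-q}+1/2$. It also gives $|v(x_j)|\leq2(|y_j|-|y_{j+1}|)$. Therefore
\begin{equation}\label{eq:length}
\sum_{j\geq i}|v(x_j)|\leq2|y_i|=O((i+1)^{-1/q}).
\end{equation}

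Next, $|\arg v'|\leq1/3$ and $|v'|\geq|Q|/2$ on $\mathcal R$. In the sector, this holds because $v'$ is a sum of terms with arguments in $[-2\beta,2\beta]$, one of which is $Q$. In the disk, use $v'=Q\,(1+qy/(y+e))$. It follows that $\psi'$ and $(v\circ\psi)/v$ both have the form $1-v'(1+O(r))$. This gives the first inequality of \eqref{eq:bound}, and shows that $|v(x_j)|$ is non-increasing. Now \eqref{eq:length} with $i=\lfloor n/2\rfloor$ gives $v(x_n)=O(n^{-1-1/q})$. The second inequality of \eqref{eq:bound} follows by summing \eqref{eq:eta}.

\emph{Case 2: $\epsilon\in\Delta_n$.} Put $Z_j=1/(qx_j^q)$. As long as $|\epsilon|\leq\beta|x_j|$ and $|x_j|<r$, we have
\[
Z_{j+1}=Z_j+1+\epsilon/x_j+O(r),\qquad\text{so}\quad|Z_{j+1}-Z_j-1|\leq2\beta.
\]
While this holds, $|x_j|$ decreases, $|\arg x_j|\leq3\beta/q$, and $|x_j|\asymp(j+1)^{-1/q}$ with constants depending only on $K$. If $\rho$ is small, the condition $|\epsilon|\leq\beta|x_j|$ therefore persists for all $j\leq n$, by induction. Since $|\arg v'(x_j)|\leq4\beta$ and $v(x_j)=O(r\,v'(x_j))$, the first inequality of \eqref{eq:bound} follows as before. The second will follow from \eqref{eq:scaling}.

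For $|x|>|\epsilon|$, let
\[
\Phi_\epsilon(x)=\int_x^\infty\frac{d\zeta}{v_\epsilon(\zeta)}=\sum_{i\geq0}\frac{(-\epsilon)^i}{(q+i)\,x^{q+i}}.
\]
Integrating along $[x_{j+1},x_j]$ gives $\Phi_\epsilon(x_{j+1})=\Phi_\epsilon(x_j)+1+O(x_j)$. Hence $\Phi_\epsilon(x_n)=n+O(\sqrt n)$. With $s=\epsilon n^{1/q}$, this reads
\[
\Phi_s(n^{1/q}x_n)=1+O(n^{-1/2})=\Phi_s(X(s))+O(n^{-1/2}).
\]
The points $n^{1/q}x_n$ and $X(s)$ lie in a fixed compact subset of $\{x\neq0,\ |\arg x|\leq3\beta\}$. The map $\Phi_0$ is univalent near this set. So for $|s|<\rho$ small, the maps $\Phi_s$ are uniformly bi-Lipschitz on it. We conclude that $n^{1/q}x_n=X(s)+O(n^{-1/2})$, and so
\[
v_\epsilon(x_n)=n^{-1-1/q}g(s)\,(1+O(n^{-1/2})).
\]

All the numbers $v(x_j)$ have positive real part, so \eqref{eq:eta} telescopes to
\[
\ell_n=\Log v_\epsilon(x_n)-\Log v_\epsilon(x_0)+\sum_{j<n}\eta(x_j,\epsilon).
\]
As a function of $\epsilon$, the term $\eta(x_j,\epsilon)$ is holomorphic and $O((j+1)^{-1-1/q})$ on $\Delta_{j+1}$. By the Schwarz lemma, it differs from its value at $\epsilon=0$ by $O(|\epsilon|/(j+1))$. These errors add up to $O(n^{-1/q}\log(n+1))$. This proves \eqref{eq:scaling} with
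\[
\Psi(x)=-(q+1)\Log x+\sum_{j\geq0}\eta(\psi_0^{\circ j}(x),0).\qedhere
\]
\end{proof}

Summing over $n$ leads to a Mellin transform of $g^t$. For $\sigma=\pm1$, put
\[
\alpha(t)=(q+1)t-q,\qquad I_\sigma(t)=\int_0^\infty\tau^{-1-\alpha(t)/q}\,g(\sigma\tau^{1/q})^t\,d\tau.
\]
Note that $1+\alpha(t)/q=(1+1/q)t$. We write $\mathrm B$ for Euler's beta function.

\begin{lemma}\label{lem:beta}
The integral $I_\sigma(t)$ converges for $\frac{q-1}{q}<\Re t<\frac q{q+1}$, and it converges at infinity whenever $\Re t>\frac{q-1}q$. Its meromorphic continuation is
\[
I_\sigma(t)=
\begin{cases}
\dfrac{\mathrm B(t,t)}{2\cos\pi t}&\text{if }q=1,\\[3mm]
\dfrac{\mathrm B(t,2t-1)}2\left(\dfrac1{1+2\cos\pi t}+\dfrac\sigma{1-2\cos\pi t}\right)&\text{if }q=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
The point $x=\tau^{-1/q}X(\sigma\tau^{1/q})$ satisfies $\int_x^\infty d\zeta/v_\sigma(\zeta)=\tau$ and $v_\sigma(x)=\tau^{-1-1/q}g(\sigma\tau^{1/q})$. Hence
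\[
I_\sigma(t)=\int_{\max(0,-\sigma)}^\infty v_\sigma(x)^{t-1}\,dx,
\]
and the assertions on convergence follow. For $q=1$ the integral equals $\mathrm B(t,1-2t)$, and the reflection formula for $\Gamma$ gives the result. For $q=2$, the same formula and the identity $\sin3\pi t=(4\cos^2\pi t-1)\sin\pi t$ give
\[
I_{+1}(t)=\mathrm B(2t-1,2-3t)=\frac{\mathrm B(t,2t-1)}{1-4\cos^2\pi t}
\]
and $I_{-1}(t)=\mathrm B(t,2-3t)=-2\cos(\pi t)\,I_{+1}(t)$.
\end{proof}

Fix $\delta\in(1,2)$. Let $\alpha=\alpha(\delta)$, and let $m$ be the largest integer strictly smaller than $\alpha$. Thus $1\leq m<\alpha\leq m+1\leq4$. For real $\epsilon\neq0$, define
\begin{equation}\label{eq:Lambda}
\Lambda(\epsilon)=\text{the constant Laurent coefficient of }I_{\sgn\epsilon}(t)\,|\epsilon|^{\alpha(t)}\text{ at }t=\delta.
\end{equation}
This function extends holomorphically to each half of $\Sigma$.

\begin{lemma}[Summation]\label{lem:sum}
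Let $m<\alpha'\leq\alpha$. For $n\geq1$, let $a_n$ be a holomorphic map from $\Sigma\cup\Delta_n$ to a Banach space, with $\|a_n\|\leq Cn^{-1-\alpha'/q}$ and with Taylor coefficients $a_{n,j}$ at $0$. Then $\sum_na_{n,j}$ converges absolutely for $j\leq m$. Put
\[
R(\epsilon)=\sum_{n\geq1}\Big(a_n(\epsilon)-\sum_{j\leq m}a_{n,j}\epsilon^j\Big),\qquad\epsilon\in\Sigma.
\]
\begin{enumerate}
\item If $\alpha'<m+1$, then $\|R(\epsilon)\|=O(C|\epsilon|^{\alpha'})$.
\item Suppose that $\alpha'=\alpha$, that the $a_n$ are scalar, and that
\[
a_n(\epsilon)=n^{-1-\alpha/q}\big(g(\epsilon n^{1/q})^\delta+O(n^{-1/3})\big)\quad\text{on }\Delta_n.
\]
Then for some constant $C'$, the function $R(\epsilon)-\Lambda(\epsilon)-C'\epsilon^{m+1}$ is $O(|\epsilon|^\alpha)$ on $\Sigma$ and $o(|\epsilon|^\alpha)$ along the real axis.
\end{enumerate}
\end{lemma}

\begin{proof}
Cauchy's estimate gives $\|a_{n,j}\|=O(Cn^{-1-(\alpha'-j)/q})$. With $s=\epsilon n^{1/q}$, the $n$-th term of $R$ is
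\begin{equation}\label{eq:dominate}
O\big(Cn^{-1-\alpha'/q}\min(|s|^m,|s|^{m+1})\big).
\end{equation}
Here we use Taylor's formula for $|s|\leq\rho/2$, and bound each summand separately otherwise. Splitting the sum at $n=|\epsilon|^{-q}$ proves (1).

In (2), the functions $s\mapsto n^{1+\alpha/q}a_n(sn^{-1/q})$ are uniformly bounded. Their domains increase to a connected neighborhood of $\R$, and they converge to $g^\delta$ near $0$. By Vitali's theorem they converge locally uniformly, and the limit on $\R$ is the real-analytic function $g^\delta$. Let $g_j(t)$ be the Taylor coefficients of $g^t$ at $0$.

Suppose first that $\alpha<m+1$. For real $\epsilon$ of sign $\sigma$, the quantity $|\epsilon|^{-\alpha}R(\epsilon)$ is a Riemann sum with nodes $\tau=n|\epsilon|^q$. By \eqref{eq:dominate} and dominated convergence, it tends to
\[
\int_0^\infty\tau^{-1-\alpha/q}\Big(g(s)^\delta-\sum_{j\leq m}g_j(\delta)s^j\Big)d\tau,\qquad s=\sigma\tau^{1/q}.
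\]
To identify this limit, continue $I_\sigma$ by subtracting Taylor terms on $(0,1]$. For $m<\Re\alpha(t)<m+2$ this gives
\begin{equation}\label{eq:continue}
I_\sigma(t)=\widetilde I_\sigma(t)+\frac{q\,\sigma^{m+1}g_{m+1}(t)}{m+1-\alpha(t)},
\end{equation}
where
\[
\widetilde I_\sigma(t)=\int_0^\infty\tau^{-1-\alpha(t)/q}\Big(g(s)^t-\sum_{j\leq m}g_j(t)s^j-\mathbf 1_{\tau\leq1}\,g_{m+1}(t)s^{m+1}\Big)d\tau
\]
is holomorphic. So the limit is $I_\sigma(\delta)$. Together with (1), this proves (2) with $C'=0$.

Now let $\alpha=m+1$. Subtract $a_{n,\alpha}\epsilon^\alpha$ from each term of $R$ with $n\leq|\epsilon|^{-q}$. The new terms are $O(n^{-1-\alpha/q}\min(|s|^{\alpha-1},|s|^{\alpha+1}))$. As above, their sum is $O(|\epsilon|^\alpha)$ on $\Sigma$, and it is $(\widetilde I_\sigma(\delta)+o(1))|\epsilon|^\alpha$ for real $\epsilon$. Since $a_{n,\alpha}=g_\alpha(\delta)/n+O(n^{-4/3})$, the subtracted terms add up to
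\[
\epsilon^\alpha\big(-q\,g_\alpha(\delta)\log|\epsilon|+\mathrm{const}+o(1)\big).
\]
On the other hand, \eqref{eq:continue} gives
\[
\Lambda(\epsilon)=\widetilde I_\sigma(\delta)|\epsilon|^\alpha-q\,g_\alpha(\delta)\,\epsilon^\alpha\log|\epsilon|+\mathrm{const}\cdot\epsilon^\alpha
\]
for real $\epsilon$. Neither constant depends on $\sigma$, and (2) follows.
\end{proof}

\section{Constructing an Analytic Family of Transfer Operators}\label{sec:operator}

Let $F_\epsilon$ be an admissible family, $J=J(F_0)$ and $\delta=\HD(J)$. By Theorem \ref{thm:poincare}, $1<\delta<2$. The topology of the Julia set changes at $\epsilon=0$, so we do not use a Markov partition. We cover $J$ by finitely many overlapping disks, independent of $\epsilon$, and use them only to enumerate backward orbits.

\subsection{The Disks}
Let $W$ be the complement in $\C$ of the closure of the postcritical set of $F_0$. It is a hyperbolic domain containing $J\setminus\Omega$. The domain $F_0^{-1}(W)$ is a proper subset of $W$, since it omits $F_0^{-1}(\Omega)\setminus\Omega$. So the inverse branches of $F_0$ strictly contract the hyperbolic metric of $W$, uniformly on compact sets.

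Near $p\in\Omega$, the set $J$ is tangent to the repelling directions and accumulates at $p$ along each of them. The postcritical set is tangent to the attracting directions, and it contains an orbit with $|z_n-p|\sim\mathrm{const}\cdot n^{-1/q}$; see \cite[\S10]{Mi}. In the coordinate $\theta_{p,0}$, the repelling directions are $\sigma\R_+$, where $\sigma=1$ if $q=1$ and $\sigma=\pm1$ if $q=2$. When $q=2$, Lemma \ref{lem:local} also applies on $-S$, through the symmetry $(x,\epsilon)\mapsto(-x,-\epsilon)$.

For $z$ near $p$, choose $n$ with $1/2\leq|z_n-p|/|z-p|\leq2$. Comparison with $\C\setminus\{p,z_n\}$ shows that the hyperbolic density of $W$ at $z$ is at least $\mathrm{const}/|z-p|$. We can therefore fix $r_0>0$ with the following properties. For every $z\in J\setminus\Omega$, the closed hyperbolic ball $D(z)$ of radius $r_0$ about $z$ is an embedded disk. If $z$ is close to $p$, then $\theta_{p,0}(D(z))\subset\sigma S$ for a repelling direction $\sigma$, and $D(z)$ shrinks to $p$ as $z\to p$.

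We now make four choices, in this order.
\begin{enumerate}
\item Choose disjoint closed disks $B_p=\{|\theta_{p,0}|\leq r_1\}$, $p\in\Omega$, free of critical values. We require that each inverse branch of $F_0$ on $B_p$, other than the local one, has its image within hyperbolic distance $r_0/2$ of the corresponding preimage of $p$.
\item Choose an open neighborhood $V$ of $\Omega$ such that for each $z\in(J\cap V)\setminus\Omega$ there are $p$ and $\sigma$ with $\theta_{p,0}(D(z))\subset\sigma S\cap\{|x|<r_1/4\}$.
\item Choose an open neighborhood $V'\subset V$ of $\Omega$ that is disjoint from $F_0^{-1}(\Omega)\setminus\Omega$ and satisfies $F_0(V')\subset V$. Put $Y=J\setminus V'$.
\item Choose $\kappa\in[1/2,1)$ bounding the hyperbolic derivative of all inverse branches on all disks $D(z)$, $z\in Y$. Choose a finite set $Z\subset Y$ at distance less than $(1-\kappa)r_0$ from every point of $Y$.
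\end{enumerate}

We define a directed graph whose vertices are the disks $D(z)$, $z\in Z$, and $B_p$, $p\in\Omega$. Each edge $e$ carries a map $G_e$ from its initial disk into the interior of its terminal disk.
\begin{itemize}
\item If $z\in Z\setminus V$, then every inverse branch of $F_0$ sends $z$ into $Y$. So it sends $D(z)$ into the interior of some $D(z')$ with $z'\in Z$. We choose one such $z'$ for each branch, and obtain one edge for each branch.
\item In the same way, $B_p$ has one outgoing edge for each non-local branch.
\item If $z\in Z\cap V$, we call $D(z)$ an \emph{entry disk} of sign $\sigma$. Its outgoing edges all end at $B_p$. They carry the iterates of order $n=0,1,2,\dots$ of the local branch.
\end{itemize}
Keep only a minimal non-empty set of vertices that is closed under following edges, and call its members $D_i$. The resulting graph is strongly connected.

Replacing $F_0$ by $F_\epsilon$ gives maps $G_e(z,\epsilon)$. Fix $\rho$ small. By Lemma \ref{lem:local}, the $n$-th edge of an entry disk, $n\geq1$, is defined for $\epsilon\in\Sigma\cup\Delta_n$. The finitely many other edges are defined for $|\epsilon|<\rho$. All images stay in fixed compact subsets of the interiors of the terminal disks.

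Let $\epsilon\in\Sigma\cup\{0\}$, and let $z\in D_i$, where $D_i$ is not one of the $B_p$. Then
\begin{equation}\label{eq:paths}
\text{each finite backward orbit of $z$ corresponds to one or two paths from }D_i.
\end{equation}
Indeed, at an entry disk the path must absorb the whole next run of local branches, and elsewhere the next branch determines the edge. The only ambiguity is a final edge with $n=0$.

In particular, for $\epsilon=0$ and any $z$ in any $D_i$, the images of $z$ along paths accumulate on all of $J$. It follows that \emph{entry disks of every repelling sign occur among the $D_i$}. To see this, note that the disks $D(z)$, $z\in Z$, avoid a neighborhood of $p$. So an image very close to $p$ is reached through an edge from an entry disk, and by Lemma \ref{lem:local} it lies on the same side of $p$ as that disk.

\subsection{The Operators}
Let $D_i^*=\{\overline z:z\in D_i\}$. Let $\mathcal B$ be the Banach space of tuples $u=(u_i)$, where $u_i$ is continuous on $D_i\times D_i^*$ and holomorphic inside, with the supremum norm. The \emph{diagonal} consists of the points $(z,\overline z)$. For a holomorphic function $G(z,\epsilon)$, write $G^*(w,\epsilon)=\overline{G(\overline w,\overline\epsilon)}$. Let $L_e$ be a holomorphic logarithm of $\partial_zG_e$, and define
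\[
(M(t,\epsilon)u)_i(z,w)=\sum_{e:\,i\to j}\exp\Big(\frac t2\big(L_e(z,\epsilon)+L_e^*(w,\epsilon)\big)\Big)\,u_j\big(G_e(z,\epsilon),G_e^*(w,\epsilon)\big),
\]
summed over all edges leaving $D_i$. For real $t$ and $\epsilon$, the weight on the diagonal is $|\partial_zG_e|^t$.

Each summand is a compact operator by Montel's theorem, and it depends holomorphically on $(t,\epsilon)$. For the $n$-th edge of an entry disk we may take $L_e=\ell_n+O(1)$. By \eqref{eq:bound}, for $t$ near $\delta$ this summand has norm
\begin{equation}\label{eq:norm}
O\big(n^{-(1+1/q)(\Re t-|\Im t|)}\big),\qquad\epsilon\in\Sigma\cup\Delta_n.
\end{equation}

Fix $\alpha'\in(m,\alpha)$. For $t$ in a small disk about $\delta$, the bound \eqref{eq:norm} is $O(n^{-1-\alpha'/q})$. So $M(t,\epsilon)$ is a compact operator for $\epsilon\in\Sigma\cup\{0\}$. Lemma \ref{lem:sum}(1) gives
\begin{equation}\label{eq:split}
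M(t,\epsilon)=N(t,\epsilon)+R(t,\epsilon),\qquad\|R(t,\epsilon)\|=O(|\epsilon|^{\alpha'}),
\end{equation}
uniformly in $t$. Here $N$ is the sum of the degree $m$ Taylor polynomials of the entry summands with $n\geq1$, and of the finitely many other summands. Thus $N$ is holomorphic in a full neighborhood of $(\delta,0)$, and $R$ is holomorphic in $t$ and in $\epsilon\in\Sigma$. Since $F_\epsilon=F_0+O(\epsilon^2)$, no summand has a linear term in $\epsilon$. Hence
\begin{equation}\label{eq:nolinear}
N(t,\epsilon)=M(t,0)+O(\epsilon^2).
\end{equation}

Let $\mathcal B_\R$ consist of the elements of $\mathcal B$ that are real on the diagonal, and let $\mathcal K\subset\mathcal B_\R$ consist of those that are non-negative there. An element vanishing on the diagonal is zero. So $\mathcal B$ is the complexification of $\mathcal B_\R$, and $\mathcal K\cap-\mathcal K=\{0\}$. The interior of $\mathcal K$ consists of the elements that are strictly positive on the diagonal.

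\begin{lemma}[The Leading Eigenvalue]\label{lem:PF}
The operator $M_0=M(\delta,0)$ has $1$ as an isolated, algebraically simple eigenvalue. It has an eigenvector $u\in\operatorname{int}\mathcal K$, and a dual eigenvector $\nu$ that is positive on $\mathcal K\setminus\{0\}$, with $\nu(u)=1$. Let $\lambda(T)$ be the continuation of this eigenvalue to operators $T$ near $M_0$. Then
\[
\chi:=-\partial_t\lambda(M(t,0))|_{t=\delta}>0.
\]
For small real $\epsilon$, the equation $\lambda(M(t,\epsilon))=1$ has a unique solution near $\delta$, namely $t=\HD(J(F_\epsilon))$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:KR} to $T=\sum_{n\geq1}M_0^n/n!$. Fix $z\in D_i$. Let $Y_j\subset\operatorname{int}D_j$ be the closure of the set of images of $z$ along non-trivial paths from $D_i$ to $D_j$. The sets $Y_j$ cover $J$, so one of them has Hausdorff dimension greater than $1$. By strong connectivity, all of them do.

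A non-zero real-analytic function on $\operatorname{int}D_j$ has a zero set of dimension at most $1$, so it cannot vanish on $Y_j$. Hence $(Tu')_i(z,\overline z)>0$ for every $u'\in\mathcal K\setminus\{0\}$, and Theorem \ref{thm:KR} provides $u$ and $\nu$ for $T$. Since $M_0$ commutes with $T$, they are also eigenvectors for $M_0$, with an eigenvalue $\lambda_0>0$. This eigenvalue is algebraically simple, because its generalized eigenspace lies in that of $T$. It is isolated, because $M_0$ is compact.

For real $(t,\epsilon)$ near $(\delta,0)$, the operator $M(t,\epsilon)$ is close to $M_0$ by \eqref{eq:split}, and it preserves $\mathcal K$. So $\lambda=\lambda(M(t,\epsilon))$ is real and has an eigenvector in $\operatorname{int}\mathcal K$. Comparing this eigenvector with the constant function gives $M(t,\epsilon)^n\mathbf1\asymp\lambda^n$ on the diagonal. Take a base point as in \eqref{eq:paths}, outside the countable postcritical closure of $F_\epsilon$. Then
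\begin{equation}\label{eq:criterion}
\text{the Poincar\'e series of $F_\epsilon$ converges at $t$}\iff\lambda(M(t,\epsilon))<1.
\end{equation}

For $\epsilon=0$, Theorem \ref{thm:poincare} and continuity give $\lambda_0=1$. The function $\log\lambda(M(t,0))$ is the limit of the convex functions $\frac1n\log(M(t,0)^n\mathbf1)_i(z,\overline z)$. It vanishes at $\delta$ and is negative for $t>\delta$, so $\chi>0$.

By Rouch\'e's theorem, for small $\epsilon\in\Sigma$ the function $\lambda(M(t,\epsilon))-1$ has exactly one zero in a small fixed disk about $\delta$, and that zero is simple. For real $\epsilon$, the function changes sign on the real diameter of the disk. By \eqref{eq:criterion} and Theorem \ref{thm:poincare}, its zero is $\HD(J(F_\epsilon))$.
\end{proof}

\section{Asymptotics of Hausdorff Dimension}\label{sec:asymptotics}

Both expansions in the introduction are cases of the next theorem.

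\begin{theorem}[Expansion in Admissible Families]\label{thm:general}
Let $F_\epsilon$ be admissible of type $q$. Put $\delta=\HD(J(F_0))$ and $\alpha=(q+1)\delta-q$, and let $\Lambda$ be given by \eqref{eq:Lambda}. There are real constants $C_2,C_3,\mu_+,\mu_-$ such that, for real $\epsilon\to0$,
\[
\HD(J(F_\epsilon))=\delta+C_2\epsilon^2+C_3\epsilon^3+\mu_+\Lambda(\epsilon)+\mu_-\Lambda(-\epsilon)+o(|\epsilon|^\alpha).
\]
Here $\mu_+>0$, while $\mu_-=0$ if $q=1$ and $\mu_->0$ if $q=2$. The error term is real-analytic for small $\epsilon\neq0$, and its $j$-th derivative is $o(|\epsilon|^{\alpha-j})$.
\end{theorem}

\begin{proof}
For small $\epsilon\in\Sigma$, let $t(\epsilon)$ be the solution of $\lambda(M(t,\epsilon))=1$ near $\delta$. It is holomorphic. As $\alpha'>1$, we have $t(\epsilon)=\delta+O(\epsilon)$. By the implicit function theorem, the equation $\lambda(N(t,\epsilon))=1$ has a solution $t_0(\epsilon)$ that is holomorphic in a full neighborhood of $0$. By \eqref{eq:nolinear}, $t_0(\epsilon)=\delta+O(\epsilon^2)$.

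The function $\lambda$ is holomorphic, and its derivative at $M_0$ is $T\mapsto\nu(Tu)$. Cauchy's estimate in $t$ gives $R(t(\epsilon),\epsilon)=R(\delta,\epsilon)+O(|\epsilon|^{1+\alpha'})$. Hence
\begin{align*}
\lambda(M(t(\epsilon),\epsilon))-\lambda(N(t(\epsilon),\epsilon))&=\nu(R(\delta,\epsilon)u)+O(|\epsilon|^{1+\alpha'}),\\
\lambda(N(t(\epsilon),\epsilon))-\lambda(N(t_0(\epsilon),\epsilon))&=(-\chi+O(\epsilon))\,(t(\epsilon)-t_0(\epsilon)).
\end{align*}
The left sides add up to zero. Therefore
\begin{equation}\label{eq:firstorder}
t(\epsilon)=t_0(\epsilon)+\chi^{-1}\nu(R(\delta,\epsilon)u)+O(|\epsilon|^{1+\alpha'}),
\end{equation}
and $1+\alpha'>m+1\geq\alpha$.

Let $D_i$ be an entry disk of sign $\sigma_i$ at $p$. Apply the summand of its $n$-th edge, with $t=\delta$, to $u$, and call the result $U_{i,n}(\epsilon)\in\mathcal B$. It is zero on the disks other than $D_i$. By \eqref{eq:norm}, its norm is $O(n^{-1-\alpha/q})$ on $\Sigma\cup\Delta_n$.

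For $\epsilon\in\Delta_n$, Lemma \ref{lem:local} and the chain rule give $G_e=p+O(n^{-1/q})$ and
\[
L_e(z,\epsilon)=-(1+1/q)\log n+\Log g(\sigma_i\epsilon n^{1/q})+\Psi_i(z)+O(n^{-1/3}),
\]
where $\Psi_i$ is holomorphic near $D_i$ and does not depend on $n$ or $\epsilon$. Since $g$ is real on $\R$, it follows that
\[
U_{i,n}(\epsilon)=n^{-1-\alpha/q}\big(g(\sigma_i\epsilon n^{1/q})^\delta\,U_i+O(n^{-1/3})\big),
\]
where $U_i$ is zero on the other disks and
\[
U_i(z,w)=u_{B_p}(p,\overline p)\,\exp\Big(\frac\delta2\big(\Psi_i(z)+\Psi_i^*(w)\big)\Big)\quad\text{on }D_i\times D_i^*.
\]
As $U_i\in\mathcal K\setminus\{0\}$, we have $\nu(U_i)>0$.

Apply Lemma \ref{lem:sum}(2) to $a_n(\epsilon)=\nu(U_{i,n}(\sigma_i\epsilon))/\nu(U_i)$, and sum over the entry disks. This gives
\[
\chi^{-1}\nu(R(\delta,\epsilon)u)=\mu_+\Lambda(\epsilon)+\mu_-\Lambda(-\epsilon)+C'\epsilon^{m+1}+o(|\epsilon|^\alpha)
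\]
for real $\epsilon$, with $\mu_\pm=\chi^{-1}\sum_{\sigma_i=\pm1}\nu(U_i)$. Entry disks occur with exactly the repelling signs, so $\mu_\pm$ are as stated. Insert this in \eqref{eq:firstorder}. Since $m+1\geq2$ and $\alpha<4$, we obtain the expansion. Taking real parts shows that $C_2,C_3$ may be chosen real.

The error term $\mathcal E(\epsilon)$ is holomorphic and $O(|\epsilon|^\alpha)$ on $\Sigma$ near $0$, and it is $o(|\epsilon|^\alpha)$ on $\R$. By Vitali's theorem, the functions $s\mapsto\tau^{-\alpha}\mathcal E(\tau s)$ tend to $0$ uniformly near $s=\pm1$ as $\tau\downarrow0$. So do all their derivatives, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
By Lemma \ref{lem:admissible}, Theorem \ref{thm:general} applies with $q=2$. By Lemma \ref{lem:beta},
\[
\Lambda=\tfrac12\mathrm B(\delta,2\delta-1)\,(E_\delta^++E_\delta^-),
\]
up to a multiple of $\epsilon^2$ if $\delta=4/3$, and of $\epsilon^3$ if $\delta=5/3$. At these two values we use that the vanishing denominator has derivative $\pi\sqrt3$ and $-\pi\sqrt3$, respectively. This proves \eqref{eq:main} and its differentiated forms, with
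\[
A=\tfrac12\mathrm B(\delta,2\delta-1)(\mu_++\mu_-),\qquad A'=\tfrac12\mathrm B(\delta,2\delta-1)(\mu_+-\mu_-).
\]
Since $\mu_\pm>0$, we have $A>|A'|$.

Let $\alpha=3\delta-2$. The function $\cD\circ\gamma$ is a polynomial plus a function whose $j$-th derivative is $O(|\epsilon|^{\alpha-j}\log(1/|\epsilon|))$ for every $j$. So it is of class $C^s$ for all $s<\alpha$, and in particular of class $C^1$.

Suppose it were of class $C^s$ for some $s>\alpha$. Then it would be a polynomial plus $o(|\epsilon|^\alpha)$. Taking even parts in \eqref{eq:main}, we would find that $AE_\delta^+$ is an even polynomial plus $o(|\epsilon|^\alpha)$. This is impossible, because $AE^+_\delta$ is a non-zero multiple either of $|\epsilon|^\alpha$ with $\alpha\in(1,4)\setminus\{2\}$, or of $\epsilon^2\log|\epsilon|$ with $\alpha=2$. Away from the cusps, $\cD|_{\partial H}$ is real-analytic by Theorem \ref{thm:Mu}.
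\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
Apply Lemma \ref{lem:admissible} and Theorem \ref{thm:general} with $q=1$ and $s=\ell\epsilon^2$. Here $\alpha=2\delta-1<3$, so the cubic term is part of the error. By Lemma \ref{lem:beta}, $\Lambda$ is a positive multiple of $|\epsilon|^{2\delta-1}/\cos\pi\delta$ if $\delta\neq3/2$. If $\delta=3/2$, it is a positive multiple of $\epsilon^2\log|\epsilon|$, plus a multiple of $\epsilon^2$. This gives the expansion.

In both cases $\cD\circ\xi$ has no real-analytic extension from $s>0$ to a neighborhood of $0$. The last assertion follows, as the arcs are dense in $\partial H$.
\end{proof}

\begin{remark}
Theorem \ref{thm:general} does not use antiholomorphic dynamics. For example, let $c_0\in\R$ be such that $z^2+c_0$ has a real cycle of multiplier $1$, of any period. The Douady--Hubbard transversality theorem (see \cite{LSvS}) replaces Lemma \ref{lem:trans}, and the proof of Lemma \ref{lem:admissible} gives an admissible family of type $1$. So the expansion of Theorem \ref{thm:arc} holds as $c\in\R$ tends to $c_0$ from the side with an attracting cycle. This covers the renormalizable one-petal case that was postponed in \cite{JZ}.
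\end{remark}

\section{Variation of Hausdorff Dimension Along the Arcs}\label{sec:variation}

\begin{proof}[Proof of Corollary \ref{cor:variation}]
Suppose first that $\delta\notin\{4/3,5/3\}$. On the arc $\pm\epsilon>0$, the singular term of \eqref{eq:main} is $K_\pm|\epsilon|^{3\delta-2}$, where
\[
K_\pm=\frac A{1+2\cos\pi\delta}\pm\frac{A'}{1-2\cos\pi\delta}.
\]
The exponent is not an integer. So if $K_\pm\neq0$, the differentiated expansion has a non-zero leading term on that arc. Since $A>0$, the numbers $K_\pm$ do not both vanish. If $\delta\leq3/2$, then $|1+2\cos\pi\delta|\leq1-2\cos\pi\delta$. As $A>|A'|$, both $K_\pm$ then have the sign of $1+2\cos\pi\delta$. If $\delta<4/3$, this sign is negative and the singular term dominates $\epsilon^2$.

If $\delta=4/3$, the negative term $AE^+_{4/3}$ dominates on both arcs. If $\delta=5/3$ and $(C_2,A')\neq(0,0)$, there is again a non-zero leading term on both arcs. If $\delta=5/3$ and $C_2=A'=0$, the coefficients of $|\epsilon|^3$ on the two arcs are $A/2\pm C_3$, and they do not both vanish. This proves (1) and (2).

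For (3), note that the reflections $c\mapsto\zeta\overline c$ with $\zeta^{d+1}=1$ come from isometric conjugacies. They preserve $\cD$ and the unique component $H$ of period one. The cusps of this component satisfy $c_0^{d+1}\in\R$ (see \cite[Proposition 6.1]{Ro}), so each is fixed by one of the reflections. That reflection preserves real multipliers, so it sends $\gamma(\epsilon)$ to $\gamma(\pm\epsilon)$. By Theorem \ref{thm:geometry}(2) the curve $\gamma$ does not lie in a line, so the sign is minus.

Hence $\cD\circ\gamma$ is even, and (1) holds on both arcs at every cusp. The real-analytic function $h\mapsto\cD(c(h))$ thus has no critical point for large $|h|$. So it is non-constant and has finitely many critical points.
\end{proof}

In the same way, $\cD$ has finitely many critical points on any arc whose two endpoints have dimension at most $3/2$. By continuity, it is also non-constant on any arc on which it takes a value at most $3/2$. For $\delta>3/2$, however, one of the coefficients $K_\pm$ could vanish. For $\delta\neq5/3$ this happens exactly when $\mu_+/\mu_-$ or $\mu_-/\mu_+$ equals $2\cos\pi\delta$. We have not been able to exclude this coincidence. It does not affect Theorem \ref{thm:cusp}, but it leaves the following open.

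\begin{question}
Is the Hausdorff dimension non-constant, with finitely many critical points, on every parabolic arc of $\mathcal M_d^*$?
\end{question}

\end{document}
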